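# Disjoint Paths from Logarithmic-Size Labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A labeling scheme gives every vertex of a graph a short string, so that a query can be answered from the strings of the queried vertices alone. Short labels are known for several connectivity queries about one pair of terminals. For the $k$-Disjoint Paths problem in general graphs, we know of no earlier nontrivial scheme, even for $k=2$.

We prove that for every fixed $k$, every $n$-vertex graph has labels of $O(\log n)$ bits such that the labels of $s_1,t_1,\dots,s_k,t_k$ determine whether the pairs $(s_i,t_i)$ can be joined by vertex-disjoint paths. The scheme never errs, and its length is optimal up to a factor depending on $k$. The same bound holds for every fixed rooted minor, for edge-disjoint paths, and for disjoint paths after a fixed number of failures.

## 1 Introduction

Labeling schemes are data structures without shared memory. Each vertex stores a label, and a decoder must answer a query from the labels of its arguments, with no other access to the graph. The model has been studied for adjacency [KNR92, DEGJMM21], flow and connectivity [KKKP04, HL09], connectivity under failures [CT07, PPP24], and logically defined queries [CV03, CGK11].

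We study it for **Disjoint Paths**. A query consists of pairs $(s_1,t_1),\dots,(s_k,t_k)$ in an undirected graph. It asks whether there are vertex-disjoint paths $P_1,\dots,P_k$ such that $P_i$ joins $s_i$ to $t_i$. For fixed $k$, Robertson and Seymour [RS95] solved this problem in cubic time, and Korhonen, Pilipczuk and Stamoulis [KPS24] in almost-linear time. We ask how much information each terminal must carry to determine the answer.

**History.** Courcelle and Vanicat [CV03] gave $O(\log n)$-bit labels for every monadic second-order (MSO) query on graphs of bounded clique-width. This covers Disjoint Paths on those graphs.

Beyond bounded width, work has concentrated on a single pair of terminals. A pair with $s_i=t_i$ acts as a failed vertex, so connectivity under vertex failures is the special case in which only one path is nontrivial. For this case, planar graphs have $O(\log n)$-bit labels [CGKT08]. In general graphs, Parter and Petruschka [PP22] handled two failures with $O(\log^3 n)$ bits. Parter, Petruschka and Pettie [PPP24] handled $f$ failures with $\mathrm{poly}(f,\log n)$ bits. The bound was then improved to $f^2\,\mathrm{polylog}\,n$, first with randomization [LPS25] and later deterministically [Lon26].

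**Bottleneck.** With two nontrivial paths, the answer no longer depends on cuts alone. Four terminals on one face of a plane graph may be well connected to each other and still be unlinkable because of their cyclic order. Algorithms deal with this by deleting irrelevant vertices until the treewidth is bounded. However, the deleted vertices depend on all the terminals together, whereas each label is written before the other terminals are known.

We show that optimal labels exist nonetheless.

**Theorem 1.1.** *For every $k$ there are a constant $C_k$ and a decoder with the following property. Every graph with $n\ge2$ vertices has vertex labels of at most $C_k\log n$ bits such that, given only the labels of $s_1,t_1,\dots,s_k,t_k$, the decoder decides whether the pairs can be joined by vertex-disjoint paths.*

In an edgeless graph the labels must be distinct, so $\Omega(\log n)$ bits are necessary.

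| Reference | Query | Graphs | Bits |
|---|---|---|---|
| [CV03] | any MSO query | bounded clique-width | $O(\log n)$ |
| [HL09] | $k$-connectivity of one pair | all | $O(\log n)$ |
| [CGKT08] | one path, vertex failures | planar | $O(\log n)$ |
| [PP22] | one path, two vertex failures | all | $O(\log^3 n)$ |
| [PPP24, LPS25, Lon26] | one path, $f$ vertex failures | all | $\mathrm{polylog}\,n$ |
| **Corollary 7.1** | **$k$ disjoint paths, $f$ failures** | **all** | $O(\log n)$ |

*Table 1: Label lengths when $k$, $f$, the width and the formula are fixed.*

Theorem 1.1 is a special case of a statement about rooted minors. The *$\delta$-folio* of a tuple of vertices is the set of all minors rooted at these vertices that have at most $\delta$ further vertices.

**Theorem 1.2.** *For all fixed $k$ and $\delta$, every $n$-vertex graph has $O(\log n)$-bit labels such that the labels of any $k$ vertices determine their $\delta$-folio.*

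Both theorems concern label length. Their constants come from the theory of graph minors and are not explicit, and we do not bound the time needed to compute the labels.

## 2 Technical Overview

We organize the computation of a folio as a dynamic program on a tree, with boundedly many states. A node may have many children, so its transition function needs a labeling scheme of its own. We use *weighted* schemes, in which an element with a fraction $\rho$ of the total weight gets $O(1+\log(1/\rho))$ bits. These lengths telescope along the tree. Similar weighting is used in adjacency labeling [DEGJMM21].

**Sieves (Section 4).** Suppose that disjoint paths cross a long sequence of layers, and that each layer contains a separator with few components. We show that the paths can be rerouted to pass through one of boundedly many small vertex sets, chosen before the paths are known.

Important separators give a small set through which any small *flow* can be rerouted. Rerouting a flow may permute the paths. We therefore prepare reroutings in many consecutive places and select a run of them whose permutations multiply to the identity.

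The closest earlier result is the combing lemma of Golovach, Stamoulis and Thilikos [GST23], which concerns a planar annulus with many rails. Our version needs neither planarity nor a lower bound on connectivity.

**Nearly embedded graphs (Section 5).** We layer the surface part by face distance. The components below each level form a tree, which we cut at regularly spaced levels as in Baker's technique [Bak94]. Every solution can be rerouted to stay near a subtree with boundedly many leaves. For some shift of the cut levels, it then crosses each cut through a sieve. Between two cuts the treewidth is bounded, so the transitions have short labels.

The sieves of different branches overlap, and there may be too many to store. We choose them canonically, so that one MSO formula recovers each sieve from a single vertex.

**General graphs (Section 6).** The structure theorem extends the result to graphs excluding a minor. For an arbitrary graph we take an unbreakable tree decomposition. After its children are replaced by small representatives, as in [GKMW11], a bag either excludes a minor or carries a large clique minor. In the second case only a bounded part of the bag matters to a query. This division into two cases is due to Schirrmacher et al. [SSSTV24], building on [PSSTV22].

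**Organization.** Section 3 collects definitions and known results. Sections 4–6 prove Theorem 1.2. Section 7 derives Theorem 1.1 and its variants, and Section 8 lists open problems. Appendix A proves the general facts about weighted labels.

## 3 Preliminaries

Graphs are finite, undirected and simple, unless stated otherwise. *Bounded* means bounded by a function of the fixed parameters, independently of the graph. A *separation* is a pair $(X_1,X_2)$ of vertex sets that cover the graph, with no edge between $X_1\setminus X_2$ and $X_2\setminus X_1$. Its *order* is $|X_1\cap X_2|$.

**Linkages and folios.** A *linkage* is a subgraph whose components are paths, possibly single vertices. Its *ends* are the endpoints of these paths. A *$p$-linkage* has at most $p$ paths. Two linkages are *equivalent* if they join the same pairs.

Let $Z\subseteq V(G)$. A graph $P$ with $Z\subseteq V(P)$ is a *$Z$-minor* of $G$ if it has a minor model in $G$ in which each $z\in Z$ belongs to its own branch set. Its *detail* is $|V(P)\setminus Z|$.

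Let $\bar x$ be a tuple whose entries, the *roots*, form the set $Z$. The *$\delta$-folio* of $(G,\bar x)$ is the set of $Z$-minors of detail at most $\delta$, up to isomorphism of graphs with a marked tuple. For a fixed tuple length there are boundedly many $\delta$-folios.

A branch set containing several roots can be split into connected sets with one root each, and unused roots can be added as singletons. Hence the folio of a tuple determines the folio of every tuple formed from its entries. It also determines the folio of $G$ with some roots deleted: delete those roots from each minor.

**Lemma 3.1 (Replacement).** *Let $G=G_1\cup J$, let $V(G_1)\cap V(J)\subseteq Z_1\subseteq V(G_1)$, and let $Z\subseteq Z_1\cup V(J)$. A graph of detail at most $\delta$ is a $Z$-minor of $G$ if and only if it is a $Z$-minor of $P_1\cup J$ for some $Z_1$-minor $P_1$ of $G_1$ of detail at most $\delta$. Here the vertices of $P_1$ outside $Z_1$ are new.*

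*Proof.* For the "if" direction, compose the models. Conversely, take a model in $G$ and consider the components of its branch sets inside $G_1$. Split them so that each contains at most one vertex of $Z_1$, and add the unused vertices of $Z_1$ as singletons. A resulting set that avoids $Z_1$ is an entire branch set of a non-root vertex, so there are at most $\delta$ such sets. Contracting all the sets gives $P_1$. ∎

**Tree decompositions.** In a rooted tree decomposition, $\beta(t)$ is the bag of a node $t$, and $\sigma(t)$ is its intersection with the parent bag. At the root, $\sigma(t)$ is empty. Let $G_t$ be the subgraph induced by the bags at or below $t$, and let $\mathrm{int}(t)=V(G_t)\setminus\sigma(t)$. The *adhesion* is $\max_t|\sigma(t)|$. The *torso* at $t$ is $G[\beta(t)]$ with the intersection with each neighbouring bag made a clique.

A set $X$ is *$(q,k)$-unbreakable* in a graph if every separation of order at most $k$ has at most $q$ vertices of $X$ on one of its sides. Unbreakable decompositions were introduced in [CLPPS19]. We use the following form, obtained by applying [ALLLS25, Theorem 5.1] with $\epsilon=1$ to each component.

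**Theorem 3.2.** *Every graph has a rooted tree decomposition of adhesion at most $4k$ in which each $\beta(t)$ is $(5k,k)$-unbreakable in $G_t$. Moreover, if $\sigma(t)\ne\emptyset$, then $\mathrm{int}(t)$ is connected and has neighbourhood $\sigma(t)$.*

A graph is *$\alpha$-nearly embedded* if, after deleting an *apex set* $A$ of at most $\alpha$ vertices, it is the union of a graph $\Gamma_0$ and at most $\alpha$ pairwise disjoint *vortices*, as follows.

- The graph $\Gamma_0$ is embedded in a surface of Euler genus at most $\alpha$.
- Each vortex meets $\Gamma_0$ in vertices $w_1,\dots,w_j$ that lie in this order on the boundary of a disc. The interiors of these discs avoid $\Gamma_0$ and each other.
- The vortex has a path decomposition $(X_1,\dots,X_j)$ of width at most $\alpha$ with $w_i\in X_i$.

Call a vertex set *attachable* if its part outside $A$ lies in a vortex bag $X_i$ or is a clique of $\Gamma_0$ with at most three vertices.

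**Theorem 3.3** ([RS03]; in this form [DKMW12, Theorem 4]). *For every $h$ there is an $\alpha$ such that every $K_h$-minor-free graph has a rooted tree decomposition of adhesion at most $\alpha$ with the following property. The torso at each node $t$ is $\alpha$-nearly embedded, and $\sigma(c)$ is attachable in it for every child $c$ of $t$.*

**Other known results.**

**Theorem 3.4** (Robertson and Seymour).

1. [RS09] *If a multigraph has a $p$-linkage that contains every vertex and is equivalent to no other linkage, then its treewidth is bounded in terms of $p$.*
2. [RS12] *For every $p$ there is an $h$ with the following property. Let $\Delta$ be a plane subgraph of $G$ containing $h$ disjoint cycles that surround a vertex $v$. Suppose that all vertices of $\Delta$ incident with other edges of $G$ lie outside these cycles. Then every $p$-linkage of $G$ with no end in $\Delta$ is equivalent to a linkage of $G-v$.*
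3. [RS95, (5.3) and (6.1)] *For all $k,\delta$ there is an $h_0$ with the following property. Let $G$ have a clique model with at least $h_0$ branch sets, and let $|X|\le k$. Suppose that no separation $(X_1,X_2)$ of order less than $|X|$ has $X\subseteq X_1$ and a branch set inside $X_2\setminus X_1$. Then every graph on $X$ and at most $\delta$ further vertices is an $X$-minor of $G$.*
4. [RS10] *Graphs with a fixed number of distinct marked vertices contain no infinite antichain under rooted minors.*

We use two more facts. First, graphs of bounded Euler genus and bounded radius have bounded treewidth [Epp00]. Second, let $K_1,K$ be disjoint vertex sets, and consider the $K_1$–$K$ separators that have size at most $j$ and avoid $K_1\cup K$. At most $4^j$ of them are *important*. For each such separator there is an important one that leaves at least the same vertices reachable from $K_1$ [Mar06, CLL09].

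**Weighted labels.** Fix an arity $k$ and a finite range. Consider a family of functions $Q$, each defined on $\Omega^k$ for its own finite set $\Omega$.

**Definition 3.5.** The family is *concise* if there are a constant $C$ and a decoder with the following property. For every $Q$ in the family and every positive weight function $\omega$ on $\Omega$, each $x\in\Omega$ can be given a label of at most
$$C\Bigl(1+\log\frac{\omega(\Omega)}{\omega(x)}\Bigr)$$
bits so that the decoder obtains $Q(x_1,\dots,x_k)$ from the labels of $x_1,\dots,x_k$.

The next three lemmas are proved in Appendix A.

**Lemma 3.6.**

1. *Equality is concise, and so are unary functions of bounded range. Finite unions of concise families are concise.*
2. *Conciseness is preserved when boundedly many functions on the same set are combined by an arbitrary map. The map may vary between members of the family.*
3. *Suppose that every element of a set $\Omega'$ has a bounded list of elements of $\Omega$. Map $\bar y\in(\Omega')^k$ to the table of values of $Q$ on all tuples formed from the lists of $\bar y$. If the functions $Q$ form a concise family, so do these maps.*

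A *tree computation* consists of a rooted tree with leaf set $\Omega$ and a *transition* $R_t$ at every inner node. Given $\bar x\in\Omega^k$, a node is *active* if some $x_i$ lies at or below it. Each active node receives a state from a fixed finite set, and active leaves receive a fixed state.

At an inner node $t$, let $c_i$ be the child leading to $x_i$ and let $s_i$ be its state. Put $c_i=s_i=\bot$ if $x_i$ is not below $t$. The state of $t$ is $R_t(\bar c)(\bar s)$. Thus $R_t$ is a function of $\bar c$ whose values are tables of bounded size.

**Lemma 3.7.** *If the transitions of a family of tree computations form a concise family, then so do the functions that map $\bar x$ to the state of the root.*

**Lemma 3.8.** *Consider graphs of bounded treewidth with boundedly many edge colours. Each has a linear order of its vertices such that the following holds. For every fixed MSO formula, which may use the order and vertex colours, the relations it defines on all vertex colourings of these graphs form a concise family.*

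## 4 Routing Linkages through Sieves

**Definition 4.1 (Layerings).** A *$b$-layering of length $m$* of a graph $H$ is a partition of its vertices into layers $\Lambda_0,\dots,\Lambda_{m+1}$, listed from top to bottom, with two properties.

- Every edge lies in one layer or joins consecutive layers.
- For $1\le i\le m$, there is a subgraph $C_i\subseteq H[\Lambda_i]$ with at most $b$ components that meets every path from $\Lambda_{i-1}$ to $\Lambda_{i+1}$.

The layers $\Lambda_1,\dots,\Lambda_m$ are the *inner* layers. For an interval $I\subseteq\{1,\dots,m\}$, write $\Lambda_I=\bigcup_{i\in I}\Lambda_i$. The first and last layers of $I$ are its *extreme* layers.

Let $L$ be a linkage with no end in an inner layer. A *crossing* of $I$ is a component of $L[\Lambda_I]$ from which $L$ continues above $I$ on one side and below $I$ on the other.

**Definition 4.2 (Sieves).** An *$(N,s)$-sieve* for $I$ is a pair $(Y,U)$ of vertex sets. The set $Y$ contains all layers below $I$ and avoids all layers above $I$, and $U\subseteq Y\cap\Lambda_I$ has size at most $s$. The edges between $Y\setminus U$ and $V(H)\setminus Y$ are called *blocked*. We require:

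1. Every blocked edge lies in $H[\Lambda_I]$.
2. For every set $X$ of at most $N$ vertices, any two vertices of the extreme layers that are connected in $H[\Lambda_I]-X$ remain connected there after the blocked edges are deleted.

Call an interval *long* if it has at least $2N+6$ layers. The main result of this section is the following.

**Lemma 4.3.** *For all $b,N$ there are $s,m$ such that the following holds in every $b$-layering of length $m$.*

1. *Every long interval has an $(N,s)$-sieve.*
2. *Fix any such sieve for each long interval. Let $L$ be a linkage with no end in an inner layer and with at most $N$ crossings of each long interval. Then some equivalent linkage, differing from $L$ only within the inner layers, avoids the blocked edges of one of these sieves.*

### 4.1 Constructing Sieves

*Proof of Lemma 4.3(1).* Skip the first layer of $I$. Call the next $N+1$ layers *upper*, the next two *middle*, and the next $N+1$ *lower*. The components of the graphs $C_i$ in upper and lower layers are *anchors*. There are at most $2(N+1)b$ anchors.

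Let $M$ be a maximal set of edges between the two middle layers whose deletion preserves the connections in Definition 4.2(2). Put $H'=H[\Lambda_I]-M$. Let $U$ be the union of all important $K_1$–$K$ separators of size at most $N+1$ in $H'$, over all ordered pairs of distinct anchors. Its size is bounded by some $s=s(b,N)$.

We claim that $U$ meets every path $Q$ of $H'$ from the first layer of $I$ to the last. The path contains an edge $e=yy'$ between the middle layers. By maximality of $M$, there is a set $X$ of at most $N$ vertices such that deleting $e$ from $H'-X$ disconnects two vertices of the extreme layers. Hence $y$ and $y'$ lie in different components $R$ and $R'$ of $H'-X-e$, and both components reach an extreme layer.

Choose an upper layer and a lower layer that avoid $X$. Each of $R,R'$ meets an anchor in one of these two layers, and therefore contains it. The path $Q$ meets an anchor $K$ in the chosen upper layer. This anchor avoids one of $R,R'$, say $R$. Let $K_1$ be an anchor contained in $R$.

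The neighbourhood of $R$ in $H'$ lies in $X\cup\{y'\}$. It is therefore a $K_1$–$K$ separator of size at most $N+1$ that avoids both anchors. Some important separator leaves all of $R$ reachable from $K_1$. The subpath of $Q$ from $K$ to $y$ must meet this separator, which proves the claim.

Let $Y$ consist of $U$, the layers below $I$, and the vertices reachable in $H'-U$ from the last layer of $I$. By the claim, $Y\setminus U$ avoids the first layer. So every blocked edge belongs to $M$, and $(Y,U)$ is a sieve. ∎

### 4.2 Rerouting through Sieves

*Proof of Lemma 4.3(2).* Put $D=3\cdot N!$ and $m=(2N+6)D^{N+1}$.

*Finding a regular interval.* Every crossing of an interval contains a crossing of each subinterval. So passing to a subinterval cannot decrease the number of crossings.

Start with $\{1,\dots,m\}$ and divide the current interval into $D$ equal parts. If a part has more crossings, continue with that part. This happens at most $N$ times. We obtain an interval $I$ with $D$ long parts, such that $I$ and each part have the same number $j\le N$ of crossings. Call the crossings of $I$ *strands*.

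Group the parts into $N!$ consecutive *blocks* of three parts each. Every block also has exactly $j$ crossings, one on each strand. Each strand visits its block crossings in order.

*Rerouting in one block.* Let $B$ be a block with middle part $I'$. A component of $L[\Lambda_B]$ that meets $\Lambda_{I'}$ contains a crossing of the first or third part. All crossings of these parts lie in crossings of $B$. Hence the crossings of $B$ contain every vertex of $L$ in $\Lambda_{I'}$.

Let $F$ be the union of the crossings of $B$ and $H[\Lambda_{I'}]$, with the blocked edges of $I'$ removed. We show that $F$ has $j$ disjoint paths from the top ends of these crossings to their bottom ends.

A set $X$ of fewer than $j$ vertices misses some crossing of $B$. Each maximal subpath of this crossing in $\Lambda_{I'}$ has both ends in extreme layers of $I'$. By Definition 4.2(2), it can be replaced by a path in $F-X$. So $X$ does not separate the top ends from the bottom ends, and Menger's theorem gives the paths.

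These paths avoid the rest of $L$. Substituting them for the crossings of $B$ permutes the strands by some permutation $\pi_B$.

*Restoring the pairing.* Consider the $N!+1$ prefix products of the permutations $\pi_B$, including the empty product. Two of them are equal. Thus some nonempty run of consecutive blocks has product equal to the identity. Reroute in exactly these blocks. The resulting linkage is equivalent to $L$, and it avoids the blocked edges of the middle part of each rerouted block. ∎

### 4.3 Bounding the Number of Crossings

The next lemma will supply the bound $N$. Its proof follows a standard use of the unique linkage theorem [RS12, GST23].

**Lemma 4.4.** *For every $p$ there is a $w$ with the following property. Let $\mathcal C$ be a family of disjoint connected subgraphs of a graph. Let $L$ be a $p$-linkage that has the fewest edges outside $\bigcup\mathcal C$ among all equivalent linkages. Then there are no $w$ members of $\mathcal C$ and $w$ disjoint subpaths of $L$ such that each of these members meets each of these subpaths.*

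*Proof.* Take the union of $L$ and the members of $\mathcal C$ that meet it. Contract the edges of $L$ that lie in $\bigcup\mathcal C$. Then contract edges of $\bigcup\mathcal C$ that have an end outside the linkage, until the linkage contains every vertex. Call the resulting multigraph $G^*$ and the linkage $L^*$. The edges of $L^*$ are exactly the edges of $L$ outside $\bigcup\mathcal C$.

Any linkage of $G^*$ equivalent to $L^*$ lifts to a linkage equivalent to $L$, and the lift adds only edges of $\bigcup\mathcal C$. By minimality, it contains every edge of $L^*$, so it equals $L^*$. By Theorem 3.4(1), the treewidth of $G^*$ is bounded in terms of $p$.

Suppose that members $C_1,\dots,C_w$ and subpaths $P_1,\dots,P_w$ exist as in the statement, with $w\ge2$. The images of the $C_i$ in $G^*$ are disjoint. Each contracted subpath of $L$ lies in one member of $\mathcal C$, so it contains no whole $P_j$. Therefore each vertex of $G^*$ lies in the images of at most two $P_j$.

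The images of the sets $C_i\cup P_j$ form a bramble. A set of fewer than $w/2$ vertices misses some $C_i$ and some $P_j$, so this bramble has order at least $w/2$. Thus $G^*$ has treewidth at least $w/2-1$, which is impossible for large $w$. ∎

## 5 Labels for Nearly Embedded Graphs

A graph $G$ is *$\alpha$-flapped* if there is an $\alpha$-nearly embedded graph $G^*$ such that:

- $V(G^*)\subseteq V(G)$ and $G[V(G^*)]\subseteq G^*$;
- every component of $G-V(G^*)$, called a *flap*, has at most $\alpha$ vertices and an attachable neighbourhood.

**Lemma 5.1.** *For all $\alpha,k,\delta$, the functions that map a $k$-tuple of vertices of an $\alpha$-flapped graph to its $\delta$-folio form a concise family.*

Throughout this section, $G$ is $\alpha$-flapped with apex set $A$, and $H=G-A$.

### 5.1 The Level Tree

A flap is a *surface flap* if its neighbourhood in $H$ is nonempty and lies in no vortex bag. Define a graph $\Gamma$ on $V(\Gamma_0)$ and a new vertex $z$, with the following edges.

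1. The edges of $\Gamma_0$ that belong to $G$ or join two neighbours of a surface flap.
2. For each vortex, the path $w_1\dots w_j$ and all edges $zw_i$.
3. One edge from $z$ to every component that does not yet contain $z$.

Each vortex disc accommodates its path and a separate copy of $z$. Identifying two copies raises the Euler genus by at most two, and Euler genus is additive over blocks. So $\Gamma$ is connected and has Euler genus at most some bounded $g$. Fix an embedding in a surface $\Sigma$ of Euler genus at most $g$ in which every face is an open disc.

The *level* $\lambda(v)$ of $v\in V(\Gamma)$ is the least number of steps from $z$ to $v$, where one step joins two vertices on a common face. The vertices of a face occupy at most two consecutive levels. All vortex vertices in $\Gamma$ have level 1. Hence:

> (∗) Let $v\in V(\Gamma)$ have level at least 2. Every edge of $\Gamma$ at $v$ belongs to $H$ or joins two neighbours of a surface flap. Every edge of $H$ at $v$ belongs to $\Gamma$ or leads to a surface flap.

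The *level tree* $T$ has its root at level 1. For $i\ge2$, its nodes $u$ at level $i$ correspond to the components $\Gamma_u$ of the subgraph of $\Gamma$ induced by the levels at least $i$. Parents are given by containment.

We place the vertices of $H$ at nodes of $T$:

- A vertex of $\Gamma$ of level $i\ge2$ goes to the level-$i$ node containing it.
- A surface flap goes to the node of a deepest neighbour. This node is unique, since the neighbours form a clique of $\Gamma$.
- All other vertices go to the root.

Extend $\lambda$ accordingly. Let $V_u$ be the set of vertices placed at $u$, and let $D_u$ be the set of those placed at or below $u$. Every edge of $H$ lies in one set $V_u$ or joins the sets of a parent and a child.

For a non-root node $u$, let $C_u$ be the subgraph of $H$ induced by $V_u\cap V(\Gamma)$ and the flaps adjacent to this set. Let $\Sigma_u$ be the union of a thin closed neighbourhood of $\Gamma_u$ and the faces all of whose vertices lie in $\Gamma_u$. We use thinner neighbourhoods at deeper levels. Call $u$ a *disc* if $\Sigma_u$ is a disc.

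**Lemma 5.2.**

1. *Among pairwise incomparable non-root nodes, at most $g$ are not discs. Every descendant of a disc is a disc.*
2. *Let $u$ have level $i\ge2$. Then $C_u$ has at most $g+1$ components and lies in $D_u$ at levels $i$ and $i+1$. It meets every path of $H$ from outside $D_u$ to a vertex of $D_u$ of level greater than $i$. If $u$ is a disc, then $V_u\cap V(\Gamma)$ is connected in $\Gamma$.*
3. *Any bounded number of consecutive positive levels induces a subgraph of $H\cup\Gamma$ of bounded treewidth.*

*Proof.* (1) Let $u_1,\dots,u_j$ be incomparable. The graphs $\Gamma_{u_i}$ are disjoint and pairwise nonadjacent, so the surfaces $\Sigma_{u_i}$ are disjoint.

We first show that their common complement is connected. Every point of it is joined, within a face or an edge, to a vertex outside all the $\Gamma_{u_i}$. Let $v\ne z$ be such a vertex. It shares a face with a vertex $v'$ of level $\lambda(v)-1$. If $v'$ belonged to some $\Gamma_{u_i}$, then so would the whole boundary of that face, including $v$. So $v'$ is also outside, and the face joins $v$ to $v'$ in the complement. By induction on the level, $v$ is joined to $z$.

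Let $h_i\ge1$ be the number of boundary circles of $\Sigma_{u_i}$. The closure of the complement has Euler characteristic at most $2-\sum_i h_i$. Therefore
$$\sum_i\bigl(h_i-\chi(\Sigma_{u_i})\bigr)\le g.$$
Each term is an integer that is at least $2h_i-2\ge0$, and it is zero only for a disc. This proves the first assertion, and it also gives $h_i\le g+1$.

If $u$ is a disc and $v$ lies below $u$, then $\Sigma_v$ is a disc with holes inside $\Sigma_u$. Its complement is connected, so it has no holes.

(2) The boundary circles of $\Sigma_u$ follow closed walks of $\Gamma_u$. These walks contain exactly the vertices of $\Gamma_u$ incident with a face not included in $\Sigma_u$. Those are exactly its vertices of level $i$. So $V_u\cap V(\Gamma)$ has at most $g+1$ components in $\Gamma$, and only one if $u$ is a disc. By (∗), $C_u$ has at most as many components.

The location of $C_u$ follows from the placement rule. Finally, an edge of $H$ from level $i$ to level $i+1$ has its level-$i$ end in $\Gamma$. This gives the statement about paths.

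(3) Consider the levels $i,\dots,i+j$. Insert a vertex into every face of $\Gamma$, adjacent to its boundary. Delete the vertices of $\Gamma$ of level greater than $i+j$, and any face vertices that become isolated. The vertices of level less than $i$, together with their adjacent face vertices, form a connected set. Contract it. The result has bounded genus and radius $O(j+1)$, and hence bounded treewidth.

If $i=1$, add the vortex bag $X_a$ to every bag containing $w_a$. This gives a tree decomposition that also covers the vortices, because the vertices $w_a$ of each vortex form a path in $\Gamma$. The neighbours of each flap within the given levels now lie in a common bag. So each flap can be added in one new bag. ∎

**Lemma 5.3.** *For every $p$ there is a $c\ge1$ with the following property. Let $u$ be a disc, let $H[D_u]\subseteq H'\subseteq H$, and let $L$ be a $p$-linkage of $H'$ with no end in $D_u$. Then some equivalent linkage of $H'$ avoids all vertices of $D_u$ of level at least $\lambda(u)+c$.*

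*Proof.* Let $i=\lambda(u)$, and take $h$ from Theorem 3.4(2). Obtain $H^*$ from $H'$ by replacing each surface flap whose neighbours all lie in $\Gamma_u$ by a clique on those neighbours. Then $L$ gives an equivalent linkage of $H^*$.

By (∗), the graph $\Delta=H^*[V(\Gamma_u)]$ is a subgraph of $\Gamma_u$ that contains every edge of $\Gamma_u$ with an end of level greater than $i$. It is drawn in the disc $\Sigma_u$. Only its level-$i$ vertices are incident with other edges of $H^*$, and they lie on its outer face.

Let $v\in V(\Delta)$ have level greater than $i+h$. For $i<j\le i+h$, let $u_j$ be the level-$j$ node above $v$. This node is a disc, and the vertices on the outer face of $\Gamma_{u_j}$ are exactly its level-$j$ vertices. Hence a cycle of level-$j$ vertices surrounds $v$. These $h$ cycles are disjoint. By Theorem 3.4(2), we can delete all such vertices $v$, one at a time, and retain an equivalent linkage.

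To return to $H'$, assign each new edge used by this linkage to a flap that created it. Two edges assigned to the same flap are consecutive edges of a triangle. Replace them by its third edge, and repeat until no flap is assigned twice. Then route each new edge through its flap. These flaps have level at most $i+h+1$, so $c=h+2$ suffices. ∎

### 5.2 Collars and States

Fix a query $\bar x$, and let $Z$ consist of $A$ and the roots. It suffices to determine the $Z$-minors of detail at most $\delta$. We first express them by linkages of $H$.

**Claim 5.4.** *There is a bounded $p$ such that every $Z$-minor $P$ of $G$ of detail at most $\delta$ has a $p$-linkage $L$ in $H$ and a set $E_0\subseteq E(G)$ with the following properties.*

- *Every root, and every endpoint of an edge of $E_0$, lies in $A$ or is an end of $L$.*
- *For every linkage $L'$ of $H$ equivalent to $L$, the graph $P$ is a $Z$-minor of the subgraph formed by $L'$, $A$ and $E_0$.*

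*Proof.* Take a model consisting of one connecting edge for each edge of $P$ and one minimal tree for each branch set. Let $X$ consist of $Z$, the ends of the connecting edges, and the vertices of degree at least three in the trees. The size of $X$ and its degrees in the model are bounded.

Let $L$ consist of the paths left by deleting $X$ from the model, together with the vertices of $X\setminus A$ as one-vertex paths. Let $E_0$ consist of the edges of the model incident with $X$. ∎

We now fix the constants. Take $p$ from Claim 5.4, $c$ from Lemma 5.3 and $w$ from Lemma 4.4. Put
$$b=g+1,\qquad N=wb^w,\qquad \mu=2p+g+1.$$
Take $s,m$ from Lemma 4.3, and choose an even integer
$$r>\max\{2m(4p+g),\ 2m+c\}.$$

For a *shift* $\theta\in\{0,\dots,r-1\}$, the *cut levels* are the integers $\ell\ge2m+2$ with $\ell\equiv\theta\pmod r$. The *stations* are the root of $T$ and the nodes at cut levels. They form a tree under the ancestor relation. We treat each shift separately.

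**Collars.** Let $v$ be a station at a cut level $\ell$. Let $v_0,v_1,\dots,v_m=v$ be its ancestors at levels $\ell-2m,\ell-2m+2,\dots,\ell$, and write $v^\uparrow=v_0$. Define
$$\Lambda_0=V(H)\setminus D_{v_0},\qquad \Lambda_{m+1}=D_v,$$
$$\Lambda_i=\{x\in D_{v_{i-1}}\setminus D_{v_i}:\lambda(x)<\ell+c\}\quad(1\le i\le m).$$
Let $H_v$ be the subgraph of $H$ induced by these sets. By Lemma 5.2(2), they form a $b$-layering of $H_v$, with $C_i=C_{v_{i-1}}$. The union of its inner layers is the *collar* of $v$. Since $r>2m+c$, collars at different cut levels are disjoint.

For each long interval $I$, fix an $(N,s)$-sieve $(Y(v,I),U(v,I))$ of this layering. Any choice works for correctness, and we specify one in Section 5.4. The root of $T$ has a single dummy interval, with $Y=V(H)$ and $U=\emptyset$. For every station $u$, put
$$Z(u,I)=A\cup U(u,I)\cup\{\text{roots in }D_u\}.$$

**States.** The state of a station $u$ is a set of pairs $(I,P)$, where $P$ is a graph on $Z(u,I)$ and at most $\delta$ further vertices. Vertices of $Z(u,I)$ are recorded by their positions in $A$, in $U(u,I)$ and in $\bar x$. So there are boundedly many states.

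We define the states bottom-up. Let $\ell$ be the first cut level greater than $\lambda(u)$. A *selection* at $u$ consists of at most $\mu$ triples $(v_j,I_j,P_j)$ such that:

- the $v_j$ are child stations of $u$, and the nodes $v_j^\uparrow$ are distinct;
- $(I_j,P_j)$ belongs to the state of $v_j$;
- every root in $D_u$ either lies in some $D_{v_j}$, or has level less than $\ell$ and avoids the collars of all the $v_j$.

Given a selection and an interval $I$, the *frame* $\Phi$ is the subgraph of $G$ induced by
$$\Bigl(A\cup\{x\in Y(u,I):\lambda(x)<\ell+c\}\Bigr)\setminus\bigcup_j\bigl(Y(v_j,I_j)\setminus U(v_j,I_j)\bigr).$$
We put $(I,P)$ in the state of $u$ if, for some selection, $P$ is a $Z(u,I)$-minor of $\Phi\cup\bigcup_jP_j$ of detail at most $\delta$.

### 5.3 Correctness

**Lemma 5.5.** *A graph of detail at most $\delta$ is a $Z$-minor of $G$ if and only if, for some shift, it occurs in the state of the root of $T$.*

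*Proof.* **Soundness.** We show by induction that if $(I,P)$ is in the state of $u$, then $P$ is a $Z(u,I)$-minor of $G[Y(u,I)\cup A]$.

In a selection, the sets $Y(v_j,I_j)\subseteq D_{v_j^\uparrow}$ are disjoint subsets of $D_u\subseteq Y(u,I)$. Each graph $G[Y(v_j,I_j)\cup A]$ meets the frame and the other such graphs only within $A\cup U(v_j,I_j)$. The induction hypothesis and Lemma 3.1 complete the step.

**Completeness.** Let $P$ be a $Z$-minor of detail at most $\delta$, and take $L,E_0$ from Claim 5.4.

*Step 1: confining the linkage.* Let $T_L$ be the smallest subtree of $T$ that contains the root, all non-disc nodes, and all nodes holding an end of $L$. By Lemma 5.2(1), it has at most $\mu$ leaves. Let $H_L$ be the subgraph of $H$ induced by the vertices $x$ such that $x\in D_y$ and $\lambda(x)\le\lambda(y)+c$ for some $y\in T_L$.

Apply Lemma 5.3 in turn to each node outside $T_L$ whose parent is in $T_L$, deleting the avoided vertices each time. This shows that $H_L$ contains a linkage equivalent to $L$.

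*Step 2: choosing the shift.* Call a node *special* if it holds an end of $L$ or has at least two children in $T_L$. There are at most $4p+g$ special nodes. Choose the shift so that no special node has its level in $[\ell-2m,\ell-1]$ for any cut level $\ell$. This is possible, because each special node excludes at most $2m$ shifts.

Let $v\in T_L$ be a station at a cut level. Then $v$ is the only node of $T_L$ at its level below $v^\uparrow$, and its collar contains no end of $L$. In particular, the collars of all such stations are disjoint.

Let $H^+$ be the subgraph of $H$ induced by $H_L$ and these collars. It has the following property.

> (∗∗) If $\ell$ is a cut level and $x\in V(H^+)$ has level at least $\ell+c$, then $x\in D_v$ for some $v\in T_L$ of level $\ell$.

For $x\in V(H_L)$, this follows from the definition of $H_L$. Otherwise $x$ lies in the collar of a station $v'\in T_L$ of level greater than $\ell$. Then $v'^\uparrow$ belongs to $T_L$ and also has level greater than $\ell$, which proves (∗∗). It follows that $H^+\subseteq H_v$ for every non-root station $v\in T_L$.

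*Step 3: passing through the sieves.* Let $\mathcal C$ consist of the components of the graphs $C_y$, for all non-root $y\in T_L$ with $\lambda(y)\equiv\theta\pmod 2$. These are disjoint subgraphs of $H_L$. Replace $L$ by an equivalent linkage of $H_L$ with the fewest edges outside $\bigcup\mathcal C$.

Consider a long interval in the collar of a station of $T_L$, and fix $w$ of its layers. In each of them, every crossing meets one of at most $b$ members of $\mathcal C$. If there were $wb^w$ crossings, then $w$ of them would meet the same $w$ members, contrary to Lemma 4.4. So there are at most $N$ crossings.

Apply Lemma 4.3(2) in each of these collars. The collars are disjoint, so the changes do not interfere. We obtain an equivalent linkage $L'\subseteq H^+$ and, for each non-root station $v\in T_L$, an interval $I_v$ whose blocked edges $L'$ avoids.

Let $F$ be the subgraph formed by $L'$, $A$ and $E_0$. It has $P$ as a $Z$-minor. It also avoids these blocked edges, because no edge of $E_0$ has an endpoint in one of these collars.

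*Step 4: following the recurrence.* For a station $u\in T_L$, let $F_u$ be the part of $F$ induced by $Y(u,I_u)\cup A$, with any missing vertices of $U(u,I_u)$ added as isolated vertices. We show bottom-up that the state of $u$ contains $(I_u,P')$ for every $Z(u,I_u)$-minor $P'$ of $F_u$ of detail at most $\delta$.

Choose the child stations $v_j$ of $u$ that lie in $T_L$, with the intervals $I_{v_j}$. There are at most $\mu$ of them, and by Step 2 they satisfy the first and third conditions for a selection.

By (∗∗), every vertex of $F_u$ outside the frame $\Phi$ lies in some $Y(v_j,I_{v_j})\setminus U(v_j,I_{v_j})$. Since $F$ avoids the blocked edges, every edge of $F_u$ at such a vertex belongs to $F_{v_j}$. Thus
$$F_u\subseteq\Phi\cup\bigcup_jF_{v_j}.$$
By Lemma 3.1, each $F_{v_j}$ can be replaced by one of its $Z(v_j,I_{v_j})$-minors $P_j$ of detail at most $\delta$, while retaining the minor $P'$. By induction, $(I_{v_j},P_j)$ is in the state of $v_j$. So $(I_u,P')$ is in the state of $u$.

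At the root of $T$ we have $F_u=F$, which finishes the proof. ∎

### 5.4 The Labels: Proof of Lemma 5.1

Fix a shift. Attach every vertex $x$ of $H$ as a leaf to the deepest station $u$ with $x\in D_u$, and attach the vertices of $A$ to the root. The states above then define a tree computation, since the state of an inactive station does not depend on the query. We show that its transitions are concise.

**Windows.** Let $u$ be a station and let $\ell$ be the next cut level. The *window* $W_u$ is the subgraph of $G\cup\Gamma$ induced by $A$ and the vertices of $D_{u^\uparrow}$ of level less than $\ell+c$. For the root, use $V(H)$ in place of $D_{u^\uparrow}$. Colour the edges by their membership in $G$ and in $\Gamma$.

By Lemma 5.2(3), the window has bounded treewidth. Order it using Lemma 3.8. It contains every frame of $u$ and the collar of every child station.

**Canonical sieves.** For every child station $v$ and long interval $I$, choose the sieve for which $(Y\cap\Lambda_I,U)$ is lexicographically first in the order of $W_u$. List the vertices of $U(v,I)$ in that order. This fixes all sieves, and hence all states.

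**Definability.** Represent each child station $v$ by one vertex of $V_v\cap V(\Gamma)$. Use boundedly many vertex colours on $W_u$ to record:

- the level relative to $u$, and membership in $\Gamma$;
- which non-disc node of its level holds the vertex, if any (there are at most $g$ per level);
- the positions in $A$ and in each $U(u,I)$, and membership in each $Y(u,I)$;
- the representatives, each with the state that its station has when inactive.

The level tree is MSO-definable within the window. By Lemma 5.2(2), two vertices of $\Gamma$ at the same level $i\ge2$ belong to the same node exactly when they have the same non-disc colour or are connected in $\Gamma$ within level $i$. The parent relation is read from the edges of $\Gamma$. The node of a surface flap is read from a deepest neighbour.

Consequently, the inner layers of a child station are definable from its representative. Being an $(N,s)$-sieve is an MSO property of $(Y\cap\Lambda_I,U)$. Indeed, Definition 4.2(2) quantifies over at most $N$ deleted vertices. Definition 4.2(1) concerns only edges with an end in $\Lambda_I$, and all these edges of $H_v$ lie in the window. Being lexicographically first is also an MSO property. So the canonical sieves are definable from the representative.

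Now fix the states $\bar s$ of the active children and a pair $(I,P)$. The statement that $(I,P)$ belongs to the state of $u$ is an MSO formula in the children $\bar c$. The formula guesses at most $\mu$ representatives and their pairs $(I_j,P_j)$, checking the pairs against $\bar s$ or the colours. It then defines the frame and tests for the minor $P$. This test is expressible because the graphs $P_j$ have bounded size and are attached at definable vertices.

There are boundedly many such formulas. By Lemmas 3.8 and 3.6, the transitions are concise. By Lemma 3.7, so is the root state for each shift. Finally, Lemma 5.5 shows that the $r$ root states together determine the folio. ∎

## 6 The Labeling Scheme for General Graphs

We prove a weighted form of the main theorem. Unit weights give Theorem 1.2.

**Theorem 6.1.** *For all $k,\delta$, the functions that map a $k$-tuple of vertices of a graph to its $\delta$-folio form a concise family.*

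### 6.1 States on a Tree Decomposition

Fix a rooted tree decomposition of $G$ of bounded adhesion. List each set $\sigma(t)$ according to a fixed order of $V(G)$.

A *piece* is a graph with a bounded list of distinct boundary vertices and with roots $x_i$ outside the boundary, for $i$ in some subset of $\{1,\dots,k\}$. A *context* is a graph glued to the piece along its boundary, together with a choice of the remaining roots in that graph.

Two pieces with the same boundary length and root indices are *interchangeable* if they give the same $\delta$-folio of $\bar x$ in every context. By Lemma 3.1, pieces with the same $\delta$-folio on their boundary and roots are interchangeable. So there are boundedly many classes. Fix one representative of each.

The *state* of $t$ is the class of the piece $G_t$, with boundary $\sigma(t)$ and with the roots that lie in $\mathrm{int}(t)$. The state of the root node determines the answer. Replacing the piece of a child by an interchangeable piece preserves the state of $t$, since everything outside that child is a context for it.

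Attach each vertex $x$ as a leaf to the node $t$ with $x\in\beta(t)\setminus\sigma(t)$, and omit nodes with no such leaf below them. By Lemma 3.7, it suffices to find concise transitions that compute these states.

**Reduced graphs.** For each child $c$ of $t$ in the decomposition, choose a minor-minimal $\sigma(c)$-minor $P_c$ of $G_c$ with the same $\delta$-folio on $\sigma(c)$. The minimal graphs with a given folio form an antichain. By Theorem 3.4(4), all these graphs have at most some bounded number $s_0$ of vertices. The *reduced graph*
$$G_t^\circ=G[\beta(t)]\cup\bigcup_cP_c$$
is a $\beta(t)$-minor of $G_t$.

**Lemma 6.2.** *Let $\mathcal G$ be a class of graphs whose $\delta$-folio functions are concise for every fixed tuple length. Then the nodes $t$ with $G_t^\circ\in\mathcal G$ have concise transitions.*

*Proof.* Give a child $c$ the list consisting of $\sigma(t)$ and $V(P_c)$, with the positions of $\sigma(c)$ recorded. Give a leaf $x$ the list consisting of $\sigma(t)$ and $x$. Give $\bot$ the list $\sigma(t)$. By Lemma 3.6, the folio of $G_t^\circ$ on the concatenated lists of $c_1,\dots,c_k$ is a concise function of $\bar c$.

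This folio determines the folio obtained by deleting $V(P_c)\setminus\sigma(c)$ for every active child $c$. In their places, glue the representatives of the states of these children. By Lemma 3.1, the folio of the resulting piece is determined. This piece is interchangeable with the piece at $t$. ∎

**Corollary 6.3.** *For every $h$, Theorem 6.1 holds for $K_h$-minor-free graphs.*

*Proof.* Use the decomposition of Theorem 3.3. Each graph $G_t^\circ[\beta(t)]$ is a subgraph of the torso. The components of $G_t^\circ-\beta(t)$ have at most $s_0$ vertices and attachable neighbourhoods. So $G_t^\circ$ is $\max\{\alpha,s_0\}$-flapped. Apply Lemmas 5.1, 6.2 and 3.7. ∎

### 6.2 Bags with a Large Clique Minor

Now use the decomposition of Theorem 3.2. Put $q=5k$ and $h=k+\max\{q+1,h_0\}$, where $h_0$ comes from Theorem 3.4(3). Call $t$ *dense* if $G_t$ has a $K_h$-model in which every branch set meets $\beta(t)$.

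**Lemma 6.4.** *Dense nodes have concise transitions.*

*Proof.* Define a graph $\tau$ on $\beta(t)$ by joining two vertices if they are adjacent in $G$ or lie in $\sigma(c)$ for a common child $c$. A vertex is *low* if its degree in $\tau$ is at most $q+4k^2$.

For $S\subseteq\beta(t)$, let $Y(S)$ be the union of all paths of $\tau$ that start in $S$ and consist of at most $q$ vertices, all low. Let $\widehat Y(S)$ consist of $S$, $Y(S)$ and the $\tau$-neighbours of $Y(S)$. Both operations commute with unions, and both give bounded sets when $S$ is bounded.

Fix a query. Let $S$ consist of $\sigma(t)$, the roots in $\beta(t)$, and the sets $\sigma(c)$ of the active children. Write $Y=Y(S)$ and $\widehat Y=\widehat Y(S)$. A child $c$ is *retained* if it is active or $\sigma(c)$ meets $Y$. In either case $\sigma(c)\subseteq\widehat Y$. Call a vertex of $G_t$ *far* if it lies neither in $Y$ nor in the interior of a retained child.

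Obtain $G_t^+$ from $G_t$ by adding $\delta$ new vertices and forming a clique on the new and far vertices. Obtain $M$ from $G_t^+$ by deleting the far vertices outside $\widehat Y$. We show that $G_t$, $G_t^+$ and $M$ are interchangeable, and then that the class of $M$ can be decoded.

*Step 1: $G_t$ and $G_t^+$ are interchangeable.* Let $G'$ be the union of $G_t$ and a context. Choose a separation $(X_1,X_2)$ of $G'$ that has all roots in $X_1$ and some branch set of the clique model inside $X_2\setminus X_1$. Minimize its order and, subject to that, minimize $X_1$.

Since $h>k$, we may take $X_1$ to be the set of roots, so the order is at most $k$. By minimality of $X_1$, every component of $G'[X_1\setminus X_2]$ contains a root.

At least $h-k>q$ branch sets avoid $X_1\cap X_2$. They are pairwise adjacent, so they all lie in $X_2\setminus X_1$. Thus $|X_2\cap\beta(t)|>q$. Restricting the separation to $G_t$ and using unbreakability gives $|X_1\cap\beta(t)|\le q$.

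Every $v\in\beta(t)\cap(X_1\setminus X_2)$ is low. It has at most $q$ neighbours in $\tau$ that lie in $X_1$. Any other neighbour is joined to $v$ through the interior of a child, and that interior must meet $X_1\cap X_2$. There are at most $k$ such children, each contributing at most $4k$ neighbours.

Take a path from a root to $v$ inside $X_1\setminus X_2$. It meets $S$, and after its last vertex in $S$ it stays in $G_t$. From that vertex on, its vertices in $\beta(t)$ form a path of $\tau$ with at most $q$ vertices, all low. Hence $v\in Y$.

If $X_1\setminus X_2$ meets the interior of an inactive child $c$, then a path from a root enters that interior through $\sigma(c)\cap Y$. So $c$ is retained. We conclude that all far vertices lie in $X_2$.

By minimality of the order, Theorem 3.4(3) applies to $G'[X_2]$ and $X=X_1\cap X_2$. So the $\delta$-folio of $G'[X_2]$ on $X$ already contains every possible graph. Adding vertices and edges on this side cannot change it. By Lemma 3.1, the folio of $\bar x$ is unchanged as well.

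*Step 2: $G_t^+$ and $M$ are interchangeable.* Consider the new vertices and the far vertices outside $\widehat Y$. None is a root or a boundary vertex. In any context, the closed neighbourhood of each is exactly the added clique. Such a vertex can therefore be removed from any branch set that contains another vertex.

After these removals, a model of detail at most $\delta$ uses at most $\delta$ such vertices. We may take them to be the new ones.

*Step 3: decoding the class of $M$.* The graph $M$ consists of a bounded graph on $\widehat Y$ and the new vertices, the active children, and the inactive retained children.

Define the *type* of a child $c$ as the $\delta$-folio of $G_c$ on $\sigma(c)$. Consider children with the same type and the same list $\sigma(c)$. The folio of their union can only grow with their number. By Lemma 3.1, once one more child leaves it unchanged, so do all further ones. Hence their number matters only up to a bounded threshold $\eta$.

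For a child $c$, a leaf $x$ and $\bot$, put
$$S_c=\sigma(t)\cup\sigma(c),\qquad S_x=\sigma(t)\cup\{x\},\qquad S_\bot=\sigma(t).$$
Give each such object $o$ the bounded list consisting of $o$ and $\widehat Y(S_o)$. Also record the following bounded data for $o$:

- its kind and, if it is a child, its type;
- the positions in the list of $\sigma(t)$, of $Y(S_o)$, and of $\sigma(o)$ or the leaf itself;
- the edges of $G[\beta(t)]$ with an end in $Y(S_o)$;
- for every type and every adhesion list meeting $Y(S_o)$, the number of children with that type and list, truncated at $\eta+k$.

The data of $c_1,\dots,c_k$, together with the equalities between their list entries, determine the bounded part of $M$ and the attachments of the active children. After subtracting the active children, they also determine all numbers of inactive retained children up to $\eta$. With the states of the active children, this determines the class of $M$. By Lemma 3.6, the transition is concise. ∎

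### 6.3 Proof of Theorem 6.1

Suppose that $t$ is not dense. We claim that $G_t^\circ$ has no $K_{h+s_0}$-minor. In such a model, the branch sets avoiding $\beta(t)$ are pairwise adjacent, so they all lie in one graph $P_c$. There are at most $s_0$ of them. The remaining branch sets lift to a model in $G_t$ showing that $t$ is dense, a contradiction.

By Corollary 6.3 and Lemma 6.2, the nodes that are not dense have concise transitions. Lemma 6.4 handles the dense nodes. Lemma 3.7 now gives the theorem. ∎

## 7 Application: Disjoint Paths under Failures

*Proof of Theorem 1.1.* Apply Theorem 1.2 to tuples of length $2k$ with $\delta=0$. The folio shows which terminals coincide. If two different pairs share a vertex, the answer is no. Otherwise, let $Z$ be the set of terminals. The paths exist exactly when the graph on $Z$ with the edges $s_it_i$, for $s_i\ne t_i$, is a $Z$-minor. ∎

**Corollary 7.1.** *For fixed $k$ and $f$, the vertices and edges of every $n$-vertex graph $G$ have $O(\log n)$-bit labels with the following property. The labels of $k$ terminal pairs and of a set $F$ of at most $f$ vertices and edges determine whether the pairs have vertex-disjoint paths in $G-F$. If $F$ consists of edges, they also determine whether the pairs have edge-disjoint paths in $G-F$.*

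*Proof.* For vertex-disjoint paths, subdivide every edge, and represent each member of $F$ by a pair with equal ends.

For edge-disjoint paths, attach $2k$ pendant edges to every vertex and label the line graph. A vertex of $G$ stores the labels of its pendant edges. A query uses a different pendant edge for each terminal, and a pair with equal ends for each failed edge.

Both auxiliary graphs have $O(n^2+kn)$ vertices, so Theorem 1.1 gives the bound. ∎

## 8 Conclusion and Open Problems

For every fixed $k$, the optimal label length for $k$-Disjoint Paths in undirected graphs is $\Theta(\log n)$. No such result holds for directed graphs, where even reachability needs $\Omega(n)$ bits. Several questions remain.

1. How does the optimal constant depend on $k$? Do $\mathrm{poly}(k)\log n$ bits suffice if decoding time is unrestricted?
2. Can the labels be computed in near-linear time for fixed $k$?
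3. Do logarithmic labels exist for disjoint paths of prescribed parities, or for rooted topological minors in general graphs?

## Appendix A: Weighted Labels

We make all fields of a label self-delimiting, at the cost of a constant factor.

*Proof of Lemma 3.6.* For equality, use a prefix code in which $x$ has length at most $1+\log(\omega(\Omega)/\omega(x))$. A unary value, the choice among finitely many families, and the table of a combining map each take boundedly many bits. Write them into every label. This proves (1) and (2).

For (3), let the lists have length at most $d$. Give $x\in\Omega$ the total weight of the elements that list it, and give unlisted elements sufficiently small positive weights. The new total is at most $(d+1)\omega(\Omega')$. Every element listed by $y$ has weight at least $\omega(y)$. So $y$ can store the labels of its entire list within the required length. ∎

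*Proof of Lemma 3.7.* Let $\omega(t)$ be the total weight of the leaves at or below $t$. Call one child of maximum weight *heavy* and the others *light*. This partitions the tree into heavy paths [ST83].

Consider a heavy path $t_1,\dots,t_a$, where $t_a$ is a leaf. Put $w_j=\omega(t_j)-\omega(t_{j+1})$ for $j<a$, and $w_a=\omega(t_a)$. There is an ordered binary tree with leaves $t_1,\dots,t_a$ in which every $t_j$ with $w_j>0$ has depth $O(1+\log(\omega(t_1)/w_j))$ [GM59].

Each node of this binary tree represents an interval $t_i,\dots,t_j$. If $j<a$, associate with it the following table. For each nonempty $I\subseteq\{1,\dots,k\}$, the table gives the state of $t_i$ as a function of the state of $t_{j+1}$. It assumes that the entries below $t_i$ are exactly those indexed by $I$, and that they all lie at or below $t_{j+1}$. The table has bounded size.

*Labels.* The path from the root to a leaf $x$ visits a sequence of heavy paths. On each, it has a last node $t_j$, called its *exit*. The label of $x$ stores the address of $t_j$ in the binary tree and the tables of all siblings along this address.

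If the path continues to a light child $c$, the label also stores a weighted prefix codeword identifying $c$ among the light children. It further stores the labels of $c$, $t_{j+1}$ and $\bot$ for $R_{t_j}$. For these labels, the light children keep their weights, while $t_{j+1}$ and $\bot$ each receive weight $w_j$.

This heavy path contributes
$$O\Bigl(1+\log\frac{\omega(t_1)}{w_j}+\log\frac{w_j}{\omega(c)}\Bigr)=O\Bigl(\log\frac{\omega(t_1)}{\omega(c)}\Bigr)$$
bits, since $\omega(c)\le\omega(t_1)/2$. The last heavy path contributes $O(1+\log(\omega(t_1)/\omega(x)))$ bits. The sum telescopes to the required bound.

*Decoding.* The addresses and codewords show which entries share each heavy path, and the order of their exits on it. Process the visited heavy paths bottom-up. At an inner exit $t$, evaluate $R_t$ from the stored labels. The stretch between consecutive exits, or above the highest exit, is a union of sibling intervals that contain no exit. Their tables are stored in the labels, and composing them carries the state upward. This yields the state of the root. ∎

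*Proof of Lemma 3.8.* We follow the reduction to trees used in [CV03]. A graph of bounded treewidth can be encoded by a binary tree with boundedly many node colours, whose leaves are the vertices, so that the edge relations are MSO-definable in the tree [CE12]. Order the vertices from left to right. This order is also definable, and it does not depend on the vertex colours, which we add to the leaves.

A fixed MSO formula is then evaluated by a finite bottom-up automaton on the tree with the query leaves marked. Subtrees with no marked leaf have fixed states, so the run is a tree computation. Each transition has a domain of bounded size, and its whole table fits in a label of constant length. Lemma 3.7 completes the proof. ∎
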